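# A short proof of the Auslander–Yorke dichotomy for multi-sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Kolyada and Zhang proved that a minimal system is either multi-sensitive (equivalently, thickly sensitive) or an almost one-to-one extension of its maximal equicontinuous factor. We give a short, self-contained proof that applies directly to noninvertible maps and makes no use of the regionally proximal relation. The key observation is that an invariant random closed set almost surely does not separate two given points of a fibre of the maximal equicontinuous factor.

## 1. Introduction

Throughout, $(X,\varrho)$ is a compact metric space and $T:X\to X$ is a continuous surjection, not necessarily invertible. We assume that $(X,T)$ is *minimal*: every forward orbit is dense.

Let $\pi:(X,T)\to(Y,R)$ be the *maximal equicontinuous factor*. Thus $(Y,R)$ is equicontinuous, and every factor map from $(X,T)$ onto an equicontinuous system is constant on the fibres of $\pi$. The map $\pi$ is *almost one-to-one* if the points whose fibre is a singleton are dense in $Y$.

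An *opene* set is a nonempty open set. For opene $U\subset X$ and $\delta>0$, put
$$
S(U,\delta)=\{n\in\mathbb N:\operatorname{diam}T^nU>\delta\},\qquad J(U,\delta)=\mathbb N\setminus S(U,\delta).
$$
A subset of $\mathbb N$ is *thick* if it contains arbitrarily long intervals, and *syndetic* if its complement is not thick. A set $J\subset\mathbb N$ has *Banach density zero* if $|J\cap I|/|I|\to0$ uniformly over intervals $I\subset\mathbb N$ as $|I|\to\infty$. The system is

- *thickly sensitive* if, for some $\delta>0$, the set $S(U,\delta)$ is thick for every opene $U$;
- *multi-sensitive* if, for some $\delta>0$, we have $\bigcap_{i=1}^kS(U_i,\delta)\ne\varnothing$ for every finite family of opene sets $U_1,\dots,U_k$.

**Theorem 1** (Huang–Kolyada–Zhang [4, Theorem 3.1 and Proposition 3.2]). *For a minimal system $(X,T)$ the following are equivalent:*

1. *$(X,T)$ is multi-sensitive;*
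2. *$(X,T)$ is thickly sensitive;*
3. *$\pi$ is not almost one-to-one.*

### Previous proofs

The difficulty is to show that (3) implies (1) and (2).

**The original proof** [4] has two cases. When $\pi$ is proximal, it uses products of proximal extensions, central sets and $\Delta^*$-sets. When $\pi$ is not proximal, it uses the theorem that the fibres of $\pi$ are the classes of the regionally proximal relation, together with Veech's description of that relation [9]. Veech's theorem is transferred to noninvertible maps using natural extensions and IP sets.

**Liu and Zhou** [7], for homeomorphisms, and **Li and Yang** [6], for a class of group actions, removed the case distinction and proved multivariate versions. Theirs are the simplest earlier proofs that I know. Both rest on a substantial quoted theorem: every finite tuple in a fibre of $\pi$ is jointly regionally proximal (Auslander [2, Theorem 8]; Huang–Lu–Ye [5]). That theorem strengthens the identification of the fibres with the regionally proximal classes.

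**Xu and Hu** [10] proved a Banach density strengthening, using an invariant measure on the space of closed subsets of $X$. They also rely on the theorem of [5], and in addition on ergodic decomposition, Lindenstrauss's pointwise ergodic theorem and the semi-openness of minimal maps.

### What is new

We prove Theorem 1 without any of these results. Beyond the definition of $\pi$, we use only compactness (of the Hausdorff metric and of the weak* topology), basic measure theory and Baire's theorem. There is no case distinction and no reduction to invertible maps. Both kinds of sensitivity come out together, in the following quantitative form.

**Theorem 2.** *Let $\Delta=\inf_{y\in Y}\operatorname{diam}\pi^{-1}(y)$.*

**(a)** *If $0<\delta<\Delta$, then $J(U,\delta)$ has Banach density zero for every opene $U$.*

**(b)** *If $\delta>\Delta$, then $X$ is covered by opene sets $U_1,\dots,U_k$ such that each $J(U_i,\delta)$ is syndetic and $\bigcup_iJ(U_i,\delta)=\mathbb N$.*

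**(c)** *$\Delta=0$ if and only if $\pi$ is almost one-to-one.*

*Proof of Theorem 1 from Theorem 2.* If $\pi$ is not almost one-to-one, then by (c) we can fix $0<\delta<\Delta$. By (a), every finite union $\bigcup_iJ(U_i,\delta)$ has Banach density zero. Its complement $\bigcap_iS(U_i,\delta)$ is therefore thick, which gives (1) and (2).

If $\pi$ is almost one-to-one, then $\Delta=0$, so (b) applies to every $\delta>0$. For the sets it provides, $\bigcap_iS(U_i,\delta)$ is empty and $S(U_1,\delta)$ is not thick. So (1) and (2) both fail. ∎

The new contribution is the proof of the hard part (a), given in full in Section 2. The statement (a) is implicit in [10]. Parts (b) and (c) are routine, and are proved in Section 3 along the lines of [4, 6, 7].

Two ideas are borrowed. The limit measure on closed sets is the one used by Xu and Hu [10]. The proof of Lemma 3 is McMahon's pseudometric argument [8] (see also [1, Chapter 9], and [3] for semiflows). That argument is usually applied to closed invariant subsets of $X\times X$, as the first step in the study of regional proximality. We apply it instead to the membership relation between points and closed sets. This one step then suffices: we need not pass to regionally proximal pairs, from pairs to tuples, or from tuples to blocks of sensitive times.

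We will use the following immediate consequence of minimality and compactness, both in $X$ and in $Y$:
$$
\text{for every opene }U\text{ there is }r\text{ with }\quad X=\bigcup_{i=0}^rT^{-i}U. \tag{M}
$$
In particular, every point visits $U$ at a syndetic set of times.

## 2. The hard direction

Let $\mathcal K$ be the compact metric space of nonempty closed subsets of $X$, with the Hausdorff metric. The map $\tau:\mathcal K\to\mathcal K$, $\tau(K)=T(K)$, and the function $\operatorname{diam}$ are continuous. For $x\in X$, define the closed set
$$
[x]=\{K\in\mathcal K:x\in K\}.
$$

**Lemma 3.** *Let $\nu$ be a $\tau$-invariant Borel probability measure on $\mathcal K$. If $\pi(x)=\pi(x')$, then $\nu([x]\,\triangle\,[x'])=0$.*

*Proof.* If $x_j\to x$, then a closed set that misses $x$ misses $x_j$ for all large $j$. By bounded convergence,
$$
\nu([x_j]\setminus[x])\to0. \tag{$*$}
$$
Hence $f(x)=\nu([x])$ is upper semicontinuous. Also $[x]\subset\tau^{-1}[Tx]$, so $f(x)\le f(Tx)$. Given any $x,z\in X$, choose $n_j$ with $T^{n_j}x\to z$. Then
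$$
f(x)\le\limsup_j f(T^{n_j}x)\le f(z).
$$
Thus $f$ is constant.

Consider the pseudometric $D(x,z)=\nu([x]\,\triangle\,[z])$ on $X$. The constancy of $f$ has two consequences.

- The inclusion $[x]\subset\tau^{-1}[Tx]$ is an equality up to a null set. Hence $D(Tx,Tz)=D(x,z)$.
- If $x_j\to x$, then $D(x_j,x)=2\nu([x_j]\setminus[x])\to0$, by $(*)$.

Identify points at $D$-distance zero. The resulting metric space is a continuous image of $X$, and $T$ induces an isometry on it. It is therefore an equicontinuous factor of $(X,T)$. By maximality of $\pi$, if $\pi(x)=\pi(x')$ then $D(x,x')=0$. ∎

**Proof of Theorem 2(a).** Suppose that $J=J(U,\delta)$ does not have Banach density zero. We find a fibre of diameter at most $\delta$, contradicting $\delta<\Delta$.

Choose $c>0$ and intervals $I_j\subset\mathbb N$ with $|I_j|\to\infty$ and $|J\cap I_j|\ge c|I_j|$. Put $K_n=T^n\overline U=\overline{T^nU}$. Let $\nu$ be a weak* limit point of the probability measures
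$$
\nu_j(\mathcal A)=\frac{|\{n\in I_j:K_n\in\mathcal A\}|}{|I_j|}
$$
on $\mathcal K$. Since $\tau(K_n)=K_{n+1}$ and $|I_j|\to\infty$, the measure $\nu$ is $\tau$-invariant.

Take $r$ as in (M), fix $p\in X$, and let $F=\{p,Tp,\dots,T^rp\}$. *Every $K_n$ meets $F$.* Indeed, write $p=T^nz$ and choose $0\le i\le r$ with $T^iz\in U$. Then $T^ip=T^nT^iz\in K_n$.

For $x\in F$, let
$$
\mathcal C_x=\{K\in[x]:\operatorname{diam}K\le\delta\}.
$$
The set $\bigcup_{x\in F}\mathcal C_x$ contains $K_n$ for every $n\in J$, so each $\nu_j$ gives it measure at least $c$. Since it is closed, so does $\nu$. Hence $\nu(\mathcal C_x)>0$ for some $x\in F$.

Let $x',x''$ be any two points of the fibre $\pi^{-1}(\pi(x))$. By Lemma 3, almost every $K\in\mathcal C_x$ contains both of them. In particular some $K\in\mathcal C_x$ does, so $\varrho(x',x'')\le\delta$. This fibre therefore has diameter at most $\delta$. ∎

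## 3. The routine parts

We need three standard facts, and include their proofs for completeness.

**(F1)** *$R$ is an isometry for some compatible metric $d$ on $Y$.*

Given a compatible metric $d_0$, put $d(y,y')=\sup_{n\ge0}d_0(R^ny,R^ny')$. This metric is compatible by equicontinuity, and $R$ does not increase it. Fix $y_0$ and, by minimality, choose $n_j\ge1$ with $R^{n_j}y_0\to y_0$. Then $R^{n_j}$ tends pointwise to the identity on the dense orbit of $y_0$, hence on all of $Y$. So
$$
d(y,y')=\lim_j d(R^{n_j}y,R^{n_j}y')\le d(Ry,Ry')\le d(y,y').
$$

**(F2)** *$T(\pi^{-1}(y))=\pi^{-1}(Ry)$ for every $y\in Y$.*

This holds because $T$ is surjective and, by (F1), $R$ is injective.

**(F3)** *If $\operatorname{diam}\pi^{-1}(y)<\varepsilon$, then $\operatorname{diam}\pi^{-1}(V)<\varepsilon$ for some open $V\ni y$.*

Take an open $W\supset\pi^{-1}(y)$ of diameter less than $\varepsilon$, and put $V=Y\setminus\pi(X\setminus W)$.

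**Proof of Theorem 2(b).** Write $B(y,\eta)$ for the open $d$-ball. Since $\delta>\Delta$, (F3) gives $y\in Y$ and $\eta>0$ with $\operatorname{diam}\pi^{-1}(B(y,2\eta))<\delta$. Cover $Y$ by balls $B(y_1,\eta),\dots,B(y_k,\eta)$, and put
$$
U_i=\pi^{-1}(B(y_i,\eta)),\qquad N_i=\{n\in\mathbb N:R^ny_i\in B(y,\eta)\}.
$$
If $n\in N_i$, then $T^nU_i\subset\pi^{-1}(B(y,2\eta))$ by (F1). Thus $N_i\subset J(U_i,\delta)$. Each $N_i$ is syndetic by (M). Every $n\in\mathbb N$ lies in some $N_i$, because $R^{-n}y$ lies in some $B(y_i,\eta)$. ∎

**Proof of Theorem 2(c).** If some fibre is a singleton, then $\Delta=0$. Conversely, suppose $\Delta=0$. For $\varepsilon>0$, the set
$$
Y_\varepsilon=\{y\in Y:\operatorname{diam}\pi^{-1}(y)<\varepsilon\}
$$
is open by (F3).

To see that it is dense, let $V\subset Y$ be opene and choose $r$ with $Y=\bigcup_{i=0}^rR^{-i}V$. Since $\Delta=0$ and $T$ is uniformly continuous, there is $y$ with $\operatorname{diam}T^i(\pi^{-1}(y))<\varepsilon$ for $0\le i\le r$. By (F2), the points $y,Ry,\dots,R^ry$ all lie in $Y_\varepsilon$, and one of them lies in $V$.

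By Baire's theorem, $\bigcap_{m\ge1}Y_{1/m}$ is dense. This is the set of points whose fibre is a singleton. ∎

This completes the proofs of Theorems 1 and 2.

## 4. A by-product: amenable groups

This section is not needed for Theorem 1. Xu and Hu [10] showed that a minimal system is *frequently stable* if and only if $\pi$ is almost one-to-one. In their final remark they left open whether this holds for countable amenable groups. The argument above covers that case with one change.

Let a countable amenable group $G$ act minimally on $X$ by homeomorphisms, with maximal equicontinuous factor $\pi:X\to Y$. Fix a left Følner sequence $(I_j)$, and put $J(U,\delta)=\{g\in G:\operatorname{diam}gU\le\delta\}$. The action is *frequently stable* if, for every $\delta>0$, every point has an open neighbourhood $U$ with
$$
\liminf_j\frac{|J(U,\delta)\cap I_j|}{|I_j|}>0 .
$$

**Proposition 4.** *The action is frequently stable if and only if $\pi$ is almost one-to-one.*

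*Proof.* Property (M) now says that finitely many translates of any opene set cover the space. The metric $\sup_{g}d_0(gy,gy')$ on $Y$ is compatible and invariant, and $g\pi^{-1}(y)=\pi^{-1}(gy)$. So the proofs in Section 3 apply, with finite subsets of $G$ in place of $\{0,\dots,r\}$. The proof of Lemma 3 applies to any $G$-invariant $\nu$, since $g[x]=[gx]$.

Suppose $\pi$ is almost one-to-one, and let $\delta>0$. The proof of (b) gives an open cover $U_1,\dots,U_k$ of $X$ and a finite set $E\subset G$ with $G=E^{-1}J(U_i,\delta)$ for each $i$. By the Følner property, each $J(U_i,\delta)$ has lower density at least $1/|E|$. So the action is frequently stable.

Conversely, suppose the action is frequently stable, and let $\delta>0$. Choose an opene $U$ such that $J(U,\delta)$ has lower density $c>0$. Let $\nu$ be a weak* limit point of the averages of the point masses at $g\overline U$, $g\in I_j$. It is $G$-invariant.

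In place of the finite set $F$, take a $G$-invariant probability measure $\mu$ on $X$. By (M), $a=\mu(\overline U)>0$. The function $K\mapsto\mu(K)$ is upper semicontinuous, so
$$
\mathcal C=\{K\in\mathcal K:\operatorname{diam}K\le\delta,\ \mu(K)\ge a\}
$$
is closed. It contains $g\overline U$ for all $g\in J(U,\delta)$, so $\nu(\mathcal C)\ge c$. By Fubini's theorem,
$$
\int_X\nu(\mathcal C\cap[x])\,d\mu(x)=\int_{\mathcal C}\mu(K)\,d\nu(K)\ge ac>0 .
$$
Hence $\nu(\mathcal C\cap[x])>0$ for some $x$. As in Section 2, Lemma 3 shows that the fibre through $x$ has diameter at most $\delta$. Since $\delta$ was arbitrary, $\Delta=0$, and $\pi$ is almost one-to-one by the proof of (c). ∎
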